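\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\g}{\gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Margulis-Zimmer Conjecture: a simpler proof]
{A simpler proof of the Margulis-Zimmer Conjecture for non-uniform arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The purpose of this note is to deduce the Margulis-Zimmer Conjecture for non-uniform lattices from the Margulis normal subgroup theorem by elementary arguments. A subgroup $N$ of a group $\G$ is {\it commensurated} if $N\cap gNg^{-1}$ has finite index in $N$ for all $g\in\G$. The result is due to Shalom, Venkataramana and Willis \cite{SVW}.

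\begin{theorem}\label{lattice}
Let $\G$ be an irreducible, non-cocompact lattice in a connected real semi-simple Lie group with finite centre and real rank at least two. Then a commensurated subgroup of $\G$ is either finite or of finite index.
\end{theorem}

Arithmeticity turns this into a statement about integral matrices.

\begin{theorem}\label{arithmetic}
Let $G\subset SL_n$ be a connected semi-simple $\Q$-simple group with $\Q\text{-rank}(G)\geq1$ and $\R\text{-rank}(G)\geq2$, and let $\G$ have finite index in $G(\Z)$. Then every infinite commensurated subgroup $N$ of $\G$ has finite index in $\G$.
\end{theorem}

\begin{remark}
Before \cite{SVW}, this was known in $\Q$-rank at least two \cite{Ven1} and for Chevalley groups over number fields \cite{SW}. The proof in \cite{SVW} embeds $\G$ in a totally disconnected locally compact group and then calls on four substantial results:
\begin{enumerate}
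\item the Lubotzky-Mozes-Raghunathan theorem on word metrics \cite{LMR};
\item the theory of the scale function and tidy subgroups \cite{Wil,SW};
\item the Raghunathan-Venkataramana theorem on unipotent generators \cite{Rag,Ven2};
\item the normal subgroup theorem.
\end{enumerate}
We keep the general plan of \cite{SVW}, but of these four results we quote only the last, and we form no completion of $\G$. Section \ref{length} replaces (1) and (2) by a count of edges in a graph and a remark on seminorms.
\end{remark}

In place of (3), Section \ref{generators} gives a direct proof of the following statement. Section \ref{length} is independent of it, so a reader who is content to quote (3) may skip Section \ref{generators}.

\begin{theorem}\label{opposite}
Let $G$ be as in Theorem \ref{arithmetic}, and let $U,U^-$ be the unipotent radicals of two opposite maximal parabolic $\Q$-subgroups. A subgroup $\D\subset G(\Z)$ which contains finite index subgroups of $U(\Z)$ and of $U^-(\Z)$ has finite index in $G(\Z)$.
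\end{theorem}

\begin{remark}
Theorem \ref{opposite} is the work of Tits \cite{Tits}, Vaserstein \cite{Vas}, Raghunathan \cite{Rag} and Venkataramana \cite{Ven2}. The proof closest to ours is Venkataramana's simplification \cite{Ven3}. From it we take the idea of adjoining integral points of the Levi subgroup, and of removing them afterwards by the normal subgroup theorem. The use of such points goes back to Serre's work on $SL_2$ \cite{Ser}.

The argument of \cite{Ven3} constructs a completion of $G(\Q)$ and proves that an analogue of the congruence kernel is central, using strong approximation for semi-simple groups and a separate treatment of the abelian case. Here all of this is replaced by one $p$-adic limit (Lemma \ref{limit}), which works for every $G$. Its model is the following. If $\eta\equiv1 \pmod{p^2}$ is a unit of infinite order in a number field, then $p$-adically
\[
\begin{pmatrix}\eta^{p^j}&p^{-j}(\eta^{p^j}-\eta^{-p^j})\\0&\eta^{-p^j}\end{pmatrix}
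\longrightarrow
\begin{pmatrix}1&2\log\eta\\0&1\end{pmatrix}.
\]
Each matrix on the left is integral and lies in two opposite parabolic subgroups, while the limit is unipotent.
\end{remark}

\section{Generalities on Arithmetic Groups}

\subsection{Notation and Quoted Results}

Throughout, $G$ is as in Theorem \ref{arithmetic}. The map to the adjoint group has finite kernel and sends arithmetic groups to arithmetic groups, so we assume that $G$ is adjoint. For a $\Q$-subgroup $H\subset G$, write $H(k)$ for the group of elements of $H(\Z)$ congruent to $1$ modulo $k$. Lie algebras, denoted by Gothic letters, are taken over $\Q$.

We use the structure theory of parabolic subgroups \cite{BT} and the following textbook facts \cite{PR}. If $H$ is connected, then $H(\Q)$ is Zariski dense in $H$ and commensurates $H(\Z)$. If moreover $H$ has no non-trivial $\Q$-character, then $H(\Z)$ is a lattice in $H(\R)$. Finite index subgroups of $G(\Z)$ are Zariski dense in $G$. The one deep input to Theorem \ref{arithmetic} is this.

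\medskip
\noindent{\bf Normal subgroup theorem} \cite[Chapters IV and VIII]{Mar}. {\it If $\G$ has finite index in $G(\Z)$, then every infinite normal subgroup of $\G$ has finite index.}

\subsection{Unipotent Groups}

Let $V\subset SL_n$ be a unipotent $\Q$-group. We recall three standard facts (see \cite{PR,Seg}).

\begin{enumerate}
\item[(U1)] The group $V(\Z)$ is finitely generated and nilpotent. For a subgroup $\Omega\subset V(\Z)$, it is equivalent to have finite index, to be Zariski dense in $V$, and to contain some $V(k)$. In that case $\Omega^{\rm ab}\otimes\Q=\mathfrak v/[\mathfrak v,\mathfrak v]$.
\item[(U2)] The group $V(\Q)$ is dense in the group of finite adelic points of $V$.
\item[(U3)] Let $\Omega\subset V(\Z)$ be any subgroup. If $z\in V(\Z)$ lies in the closure of $\Omega$ in $V(\Z_p)$ for every prime $p$, then $z\in\Omega$.
\end{enumerate}

For (U3), note that $\Omega$ is an intersection of finite index subgroups (Mal'cev), so it is closed in the congruence topology. Since $V(\Z_p)$ is a pro-$p$ group, the closure of $\Omega$ in $\prod_pV(\Z_p)$ is the product of its closures in the factors.

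\subsection{Maximal Parabolic Subgroups}\label{parabolic}

Let $P_0,P_0^-$ be opposite minimal parabolic $\Q$-subgroups, and let $w\in G(\Q)$ interchange them by conjugation. Let $P\supset P_0$ be a maximal parabolic $\Q$-subgroup and $P^-\supset P_0^-$ its opposite. Write $P=LU$ and $P^-=LU^-$ with $L=P\cap P^-$. As $G$ is $\Q$-simple, $U$ and $U^-$ generate $G$, and $\fu$ and $\fu^-$ generate $\fg$.

\begin{lemma}\label{levi}
{\rm(1)} The group $L(\Z)\cap P_0^-$ contains an element $t_0$ of infinite order.

{\rm(2)} If $\Theta$ has finite index in $L(\Z)$, then $\Theta$ acts non-trivially on every non-zero $\Theta$-quotient of $\fu/[\fu,\fu]$.
\end{lemma}

\begin{proof}
(1) If $\Q\text{-rank}(G)\geq2$, then $L\cap P_0^-$ has a non-trivial unipotent radical. Otherwise $L\subset P_0^-$, and $L$ is an almost direct product of a one dimensional split torus and a connected group $H$ without $\Q$-characters. Since $L$ has the same real rank as $G$, the group $H(\R)$ is not compact. Hence its torsion-free lattice $H(3)$ is infinite.

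(2) The $L$-module $\fu/[\fu,\fu]$ is irreducible over $\Q$. Indeed, over $\overline\Q$ it is a sum of pairwise non-isomorphic irreducible modules, one for each simple root outside $L$ \cite{ABS}. The Galois group permutes these transitively because $P$ is maximal.

Let $W$ be the span of the vectors $\Ad(t)x-x$, with $t\in\Theta$ and $x\in\fu/[\fu,\fu]$. We must show that $W$ is the whole space, and we may shrink $\Theta$ so that $\dim W$ is as small as possible. Then $W$ is stable under $L(\Q)$, which commensurates $\Theta$. So it suffices to exclude $W=0$. In that case $\Theta$ would act trivially on an $L$-stable complement of $[\fu,\fu]$ in $\fu$, hence on $\fu$, on its dual $\fu^-$, and on $\fg$. This contradicts (1).
\end{proof}

\section{A Result on Commensurated Subgroups}\label{length}

\subsection{A Length Function on $\G$}

Let $\G$ and $N$ be as in Theorem \ref{arithmetic}. For $g\in\G$ put
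\[
i(g)=[N:N\cap gNg^{-1}]=|NgN/N|,\qquad \ell(g)=\log i(g)+\log i(g^{-1}).
\]
Then $i(gh)\leq i(g)i(h)$, so $\ell$ is subadditive. Replacing $N$ by a subgroup of index $c$ changes $i$ by a factor between $1/c$ and $c$. The limit
\[
\tau(g)=\lim_{j\to\infty}\ell(g^j)/j
\]
exists and is invariant under conjugation. It satisfies $\tau(g)\leq\ell(g)$ and $\tau(g^j)=|j|\tau(g)$.

\begin{lemma}\label{gap}
For each $g\in\G$, either $\tau(g)\geq\log2$ or $\ell$ is bounded on $\langle g\rangle$.
\end{lemma}

This is a known consequence of Willis's theory. The short proof below uses the first step of his tidying procedure \cite{Wil} and the graph introduced by M\"oller \cite{Mol}.

\begin{proof}
Put $N_j=\bigcap_{r=0}^jg^{-r}Ng^r$. The integers
\[
c_j=|N_jgN/N|=[N_j:N_j\cap gNg^{-1}]
\]
do not increase with $j$. Replacing $N$ by $N_r$ replaces $c_j$ by $c_{r+j}$, so we may assume that they are constant. Then $NgN=N_jgN$ for all $j$. Since $g^jN_j\subset Ng^j$, we get
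\begin{equation}\label{cosets}
Ng^jN\cdot NgN=Ng^{j+1}N\qquad(j\geq0).
\end{equation}

Draw an edge from $xN$ to $yN$ whenever $x^{-1}y\in NgN$. This is a $\G$-invariant directed graph on $\G/N$, with out-degree $i(g)$ and in-degree $i(g^{-1})$. Put $S_j=Ng^jN/N$. By \eqref{cosets}, every edge starting in $S_j$ ends in $S_{j+1}$. As $N$ is transitive on $S_{j+1}$, each of its vertices receives the same number $r_j$ of these edges. Thus
\[
i(g)\,i(g^j)=r_j\,i(g^{j+1}).
\]
The vertex $g^{j+2}N$ receives $r_j$ edges from $gS_j$ and $r_{j+1}$ edges from the larger set $S_{j+1}$. Hence $r_j\leq r_{j+1}\leq i(g^{-1})$, and $r_j$ is eventually constant.

So $i(g^j)$ is eventually a geometric progression of positive integers, and its ratio must be a positive integer. It is therefore bounded or at least a constant multiple of $2^j$. The same applies to $g^{-1}$.
\end{proof}

\subsection{Integral Unipotent Radicals}

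The next statement is contained in \cite{SVW}; compare also the theorem of \cite{SW} that polycyclic groups of automorphisms are virtually flat.

\begin{proposition}\label{bounded}
If $U_0$ is the unipotent radical of $P_0$, then $\ell$ is bounded on $U_0\cap\G$.
\end{proposition}

\begin{proof}
As $P$ runs over the maximal parabolic $\Q$-subgroups containing $P_0$, the groups $U\cap\G$ are normal in $U_0\cap\G$. Their product is Zariski dense in $U_0$, so it has finite index by (U1). It is therefore enough to bound $\ell$ on $\Omega=U\cap\G$ for each $P$.

Among the subgroups of $\Omega$ which are normal in $P\cap\G$ and on which $\ell$ is bounded, choose a maximal one, $B$. This is possible since $\Omega$ is finitely generated and nilpotent. We show that $B=\Omega$.

Because $\ell$ is bounded on $B$, the function $\tau$ descends to $\Omega/B$, and it is subadditive on the centre $A$ of $\Omega/B$. The elements of $A$ with $\tau=0$ form a $(P\cap\G)$-invariant subgroup, which is a product of finitely many cyclic groups. By Lemma \ref{gap}, $\ell$ is bounded on its inverse image in $\Omega$. By the maximality of $B$, this subgroup is trivial. Hence
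\begin{equation}\label{discrete}
\tau(z)\geq\log2\qquad(z\in A,\ z\neq1).
\end{equation}

If $\Omega/B$ were not abelian, there would be $x,y\in\Omega$ whose commutator $z$ is a non-trivial element of $A$. Then $z^{j^2}=[x^j,y^j]$ modulo $B$, so $j^2\tau(z)\leq2j(\ell(x)+\ell(y))$ for all $j\geq1$. This contradicts \eqref{discrete}. So $\Omega/B=A$, and $A$ is free abelian by \eqref{discrete}.

Now $\tau$ extends to a seminorm on $A\otimes\R$. Its balls are totally bounded, so by \eqref{discrete} each contains only finitely many points of $A$. Since $L\cap\G$ preserves $\tau$, it has finite orbits in $A$, and a subgroup of finite index acts trivially on $A$. By (U1), $A\otimes\Q$ is a quotient of $\fu/[\fu,\fu]$. Lemma \ref{levi}(2) shows that $A$ is trivial.
\end{proof}

\section{The Proof of Theorem \ref{opposite}}\label{generators}

\subsection{The Group $F$}

We use the notation of \ref{parabolic}. Choose a cocharacter $\lambda$ of $G$ over $\Q$, with centraliser $L$, whose weight decomposition $\fg=\bigoplus_{i=-s}^s\fg_i$ has $\fu=\bigoplus_{i>0}\fg_i$. The top piece $\fz=\fg_s\neq0$ is abelian and $P$-stable. We write $Z_s$ for the component in $\fz$ of a vector $Z$.

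A rational change of basis replaces $G(\Z)$ by a commensurable group. So we may assume that $\lambda$ is diagonal with decreasing weights. Then $P$ and $L$ consist of the block upper triangular and the block diagonal elements of $G$, and $P(k)=L(k)U(k)$ for all $k$. By (U1) we can fix $k$ such that $\D$ contains $E=\langle U(k),U^-(k)\rangle$. Put
\[
F=\langle P(k),U^-(k)\rangle .
\]
This group is Zariski dense in $G$, and $E$ is normal in $F$. We shall find an infinite normal subgroup of a congruence subgroup inside $F$.

For a prime $q$, let $G_q$ be the group of elements of $G(\Z_q)$ congruent to $1$ modulo $k\Z_q$. Thus $G(k)$ consists of the elements of $G(\Q)$ lying in every $G_q$.

\subsection{A $p$-adic Limit}

Fix a prime $p$ and an element $v\in U^-(\Q)\cap G_p$. Let
\[
D=\text{the closure of }U\cap v^{-1}Fv\text{ in }U(\Q_p).
\]
Take $t_0$ from Lemma \ref{levi}. Some positive power $t_1$ of $t_0$ is of the form $t_1=\exp X$ with $X\in(\mathfrak l\otimes\Q_p)\cap p^2M_n(\Z_p)$. Recall that $\exp$ is defined and continuous on the set of $p$-adic matrices whose eigenvalues have absolute value at most $|p|^2$. This set is invariant under conjugation and contains the nilpotent matrices.

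\begin{lemma}\label{limit}
Let $b\in L(\Q)U(\Q_p)$ and $\epsilon\in\Q_p$, and put $Y=\epsilon\,(\Ad(b)X)_s$. If $\exp Y\in G_p$, then $\exp Y\in D$.
\end{lemma}

\begin{proof}
For fixed $\epsilon$, the implication is a closed condition on $b\in P(\Q_p)$, since $G_p$ is open and $D$ is closed. As $U(\Q)$ is dense in $U(\Q_p)$, we may assume that $b\in P(\Q)$.

We make one more approximation. By (U2), the set
\[
\mathcal Y=\{y\in U^-(\Q):\ vy\in G_q\text{ for all }q\neq p\}
\]
is dense in $U^-(\Q_p)$, and so its image in $(G/P)(\Q_p)$ is dense. Choose $y_i\in\mathcal Y$ with $y_iP\to bwP$. In the open cell $bwU^-P/P\simeq U^-$ we have, for large $i$, $y_iP=bwu_iP$ with $u_i\in U^-(\Q)$ and $u_i\to1$. Since $wU^-w^{-1}\subset P_0$, the elements $b_i=bwu_iw^{-1}$ lie in $P(\Q)$. They tend to $b$, and $b_iwP=y_iP$. So we may assume that
\[
bwP=yP\quad\text{for some }y\in\mathcal Y.
\]

Put $t=bt_1b^{-1}$. Since $t_1\in L\cap P_0^-\subset P\cap wPw^{-1}$, we have $t\in P\cap yPy^{-1}$. Choose $r\geq1$ with $vt^rv^{-1}\in G(k)$. Choose also $c\geq1$ such that $a=\lambda(p^{-c})$ and $vav^{-1}$ lie in $G_q$ for all $q\neq p$. This is possible because $\lambda(p)$ lies in the compact group $G(\Z_q)$ for $q\neq p$, and the open subgroup $G_q\cap v^{-1}G_qv$ contains $G(\Z_q)$ for almost all $q$.

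Consider the elements
\[
v_j=va^jya^{-j}=(va^jv^{-1})(vy)a^{-j}\in U^-(\Q).
\]
They lie in $G_q$ for $q\neq p$. At $p$ we have $a^jya^{-j}\to1$, so $v_j\to v\in G_p$. Hence $v_j\in U^-(k)$ for all $j$ at least some $j_0$.

For $j\geq j_0$ and $m\in r\Z$, put $x(j,m)=a^jt^ma^{-j}\in P(\Q)$. Then $vx(j,m)v^{-1}$ lies in $v_jPv_j^{-1}$, and in $G_q$ for all $q\neq p$. Since $G(k)\cap v_jPv_j^{-1}=v_jP(k)v_j^{-1}\subset F$, it follows that
\begin{equation}\label{member}
x(j,m)\in G_p\quad\Longrightarrow\quad x(j,m)\in v^{-1}Fv .
\end{equation}

Now choose $m_j\in r\Z$ with $p^{-csj}m_j\to\epsilon$ in $\Q_p$. The element $a^j$ acts on $\fg_i$ by $p^{-cij}$, so $m_j\Ad(a^jb)X\to Y$. Also $m_j\to0$. Therefore
\[
x(j,m_j)\to\exp Y,\qquad x(j_0,m_j)\to1 .
\]
By \eqref{member}, both elements lie in $v^{-1}Fv$ for large $j$. They have the same image in $P/U$, because $a$ is central in $L$. Thus $x(j,m_j)x(j_0,m_j)^{-1}$ lies in $U\cap v^{-1}Fv$, and it tends to $\exp Y$.
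\end{proof}

\subsection{Uniformity in $p$}

\begin{lemma}\label{uniform}
There is an integer $e\geq1$, independent of $p$ and $v$, such that $\exp Y\in D$ for all $Y\in(\fz\otimes\Q_p)\cap eM_n(\Z_p)$.
\end{lemma}

\begin{proof}
Write $G=R_{K/\Q}(\mathcal G)$ with $\mathcal G$ absolutely simple over a number field $K$. Let $O$ be the ring of integers of $K$ and $d$ its discriminant. The groups $L,U$ and the cocharacter $\lambda$ come from $K$-subgroups $\mathcal L,\mathcal U$ and a $K$-cocharacter of $\mathcal G$. In particular, $\fz$ is a $K$-vector space.

The $\mathcal L$-module $\fz$ is absolutely irreducible, since a highest weight vector in it is fixed by $\mathcal U$ and is therefore a highest root vector. By Burnside's theorem, the operators $\Ad(h)$, $h\in L(\Q)=\mathcal L(K)$, span $\End_K(\fz)$ over $K$. They include the scalars $x^s$, $x\in K^*$, which span $K$ over $\Q$. So they span $\End_K(\fz)$ over $\Q$ as well.

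Fix an $O$-lattice $\Lambda$ in $\fz$ contained in $n!\,kM_n(\Z)$, so that $\exp(\Lambda\otimes\Z_p)\subset G_p$. Let $\Phi$ be the set of elements of $\End_O(\Lambda)$ which are rational multiples of some $\Ad(h)$. It generates an additive subgroup of finite index $e_1$ in $\End_O(\Lambda)$. Note that $\Lambda$ and $e_1$ do not depend on $p$ or $v$.

Let $\fp$ be a prime of $K$ above $p$, and denote components at $\fp$ by a subscript. We have $X_\fp\neq0$, because $t_1\neq1$ in $\mathcal G(K)\subset\mathcal G(K_\fp)$. The subspaces $\Ad(u)(\fg_{-s})_\fp$, $u\in\mathcal U(K_\fp)$, span $\fg_\fp$. Indeed, $\fg_{-s}$ is $P^-$-stable and $UP^-$ is Zariski dense in $G$, so their span is an ideal. Hence $X_\fp$ is not orthogonal to all of them for the Killing form. This means that
\[
(\Ad(u)X)_s\neq0\quad\text{for some }u\in\mathcal U(K_\fp)\subset U(\Q_p).
\]
This vector lies in $\fz_\fp$, since $X_s=0$ and $u$ acts only on the component at $\fp$. Multiply it by a power of $p$ to obtain $Y_0\in\Lambda_\fp\setminus p\Lambda_\fp$.

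The set $D'=\{Y\in\fz\otimes\Q_p:\exp Y\in D\}$ is a closed additive group, hence a $\Z_p$-module. By Lemma \ref{limit} with $b=hu$, it contains $\phi(Y_0)$ for all $\phi\in\Phi$. Therefore
\[
D'\supset e_1\End_{O_\fp}(\Lambda_\fp)\,Y_0\supset e_1d\,\Lambda_\fp .
\]
For the last inclusion, note that $\End_{O_\fp}(\Lambda_\fp)Y_0$ always contains $p\Lambda_\fp$, and equals $\Lambda_\fp$ if $p\nmid d$. Summing over $\fp$, we get $D'\supset e_1d\,\Lambda\otimes\Z_p$. Any $e$ with $\fz\cap eM_n(\Z)\subset e_1d\,\Lambda$ will do.
\end{proof}

\subsection{Completion of the Proof}

Let $\delta(g)$ be the product of those leading principal minors of $g$ whose sizes are given by the blocks. If $\delta(g)\neq0$, Gaussian elimination gives $g=vb$, with $v$ block lower unitriangular and $b$ block upper triangular. The entries of $v$ and $b$ are integral polynomials in the entries of $g$ and in $\delta(g)^{-1}$. For $g\in G$ we have $v\in U^-$ and $b\in P$, since these closed conditions hold on the dense set $U^-P$. Consequently,
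\begin{equation}\label{gauss}
g\in G(k),\ p\nmid\delta(g)\quad\Longrightarrow\quad v\in U^-(\Q)\cap G_p,\ \ b\in P(\Q)\cap G_p .
\end{equation}

As $F$ is Zariski dense, the functions $g\mapsto\delta(fg)$, $f\in F$, have no common zero on $G$. The Nullstellensatz gives an identity $\sum_i\psi_i(g)\delta(f_ig)=k_1$ on $G$, where $f_i\in F$, the $\psi_i$ are integral polynomials, and $k_1$ is a positive integer. Fix a non-zero $Y\in\fz\cap n!\,ekk_1M_n(\Z)$ and put $z=\exp Y\in U(kk_1)$.

Let $\g\in G(kk_1)$ and let $p$ be any prime. There is $f\in F$ with $p\nmid\delta(f\g)$: take $f=1$ if $p\mid k_1$, and one of the $f_i$ otherwise. Write $f\g=vb$ as in \eqref{gauss}. Then
\[
U\cap\g^{-1}F\g=b^{-1}(U\cap v^{-1}Fv)\,b .
\]
Since $\Ad(b)Y$ lies in $\fz\cap eM_n(\Z_p)$, Lemma \ref{uniform} shows that $z$ is in the $p$-adic closure of this group. This holds for every $p$, so $z\in\g^{-1}F\g$ by (U3).

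Thus $F$ contains the normal closure of $z$ in $G(kk_1)$, which is infinite. By the normal subgroup theorem, $F$ has finite index in $G(\Z)$. By the same theorem, so does its infinite normal subgroup $E$. Since $E\subset\D$, Theorem \ref{opposite} is proved. \qed

\section{Proof of Theorem \ref{arithmetic} and of Theorem \ref{lattice}}

\subsection{Proof of Theorem \ref{arithmetic}}

As in \cite{SVW}, we first observe that $N$ is Zariski dense. The identity component of its Zariski closure is a non-trivial $\Q$-subgroup which depends only on the commensurability class of $N$. It is therefore normalised by the Zariski dense group $\G$, and so it equals $G$.

Put $\Omega_0=U_0\cap\G$. By Proposition \ref{bounded}, there is an integer $c$ with $[N:N\cap uNu^{-1}]\leq c$ for all $u\in\Omega_0$. Hence the group
\[
N^*=\bigcap_{u\in\Omega_0}uNu^{-1}
\]
contains $x^{c!}$ for every $x\in N$. The map $x\mapsto x^{c!}$ on $G$ is dominant, its differential at $1$ being invertible. So $N^*$ is Zariski dense too.

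The group $\D=N^*\Omega_0$ has $N^*$ as a normal subgroup. By Zariski density, there is $x\in N^*$ such that $xP_0x^{-1}$ is opposite to $P_0$. Take this group as $P_0^-$ in \ref{parabolic}. Then $U\subset U_0$ and $U^-\subset xU_0x^{-1}$, so $\D$ contains $U\cap\G$ and $U^-\cap\G$. By Theorem \ref{opposite}, $\D$ has finite index in $G(\Z)$. The normal subgroup theorem now shows that $N^*$ has finite index in $\D$. Since $N^*\subset N$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{lattice}}

Divide the Lie group by its centre and its compact factors; the kernel on $\G$ is finite. By the Margulis arithmeticity theorem \cite[Chapter IX]{Mar} and Godement's compactness criterion, the image of $\G$ is commensurable with $G(\Z)$ for some $G$ as in Theorem \ref{arithmetic}. An infinite commensurated subgroup of $\G$ has infinite commensurated image, and these properties survive intersection with a subgroup of finite index. Theorem \ref{arithmetic} therefore applies. \qed

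\end{document}
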